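\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{prop}[thm]{Proposition}
    \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
    \newtheorem{defn}[thm]{Definition}
    \newtheorem{assumption}[thm]{Assumption}
    \newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\pl{\partial}
\newcommand\dd{{\mathrm d}}
\newcommand\dv{\,{\mathrm{dvol}}}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\CR{\mathcal{R}}
\newcommand\mass{\mathbf{M}}
\newcommand\vep{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Slowest Infinite-Time Singularities]{The Slowest Infinite-Time Singularities of Lagrangian Mean Curvature Flow}
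\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53E10, Secondary 53C38, 53D12}

\begin{abstract}
We determine the slowest rate at which Lagrangian mean curvature flow in a Calabi--Yau \(m\)-fold can become singular at infinite time, with no assumption on symmetry, grading, or the shape of the limit.  An immortal flow of closed connected Lagrangians in a compact region either converges smoothly, or for all large \(t\) its maximal curvature is at least \(\exp(c\sqrt t)\) when \(m=2\), and at least \(c\,t^{1/(m-2)}\) when \(m\geq3\).  These are the rates of the examples of Lee--Tsai and Su--Tsai--Wood.  For \(m=2\) we find the optimal constant, which is attained in Gibbons--Hawking spaces.  We also show that subexponential blow-up forces the limit to split, and that singularities near the slowest rate have vanishing mean curvature.  The proof assigns to each Lagrangian a convex region of the plane, and shows that this region shrinks at least as fast as a weighted curve shortening flow.
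\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Thomas--Yau \cite{TY02} and Joyce \cite{Joyce15} predict that mean curvature flow, suitably continued through singularities, carries a Lagrangian in a Calabi--Yau manifold to a union of special Lagrangians.  Singularities at finite time cannot be avoided \cite{Neves13}.  In the semi-stable case a second kind is expected: the flow stays smooth for all time, but its limit is singular.  The asymptotics of such flows are the subject of conjectures in \cite{HKKP,Lam}.

Two constructions exhibit these infinite-time singularities with a precise rate.  In \cite{STW}, Su, Tsai and Wood used parabolic gluing to produce flows in flat tori of complex dimension \(m\geq3\) whose second fundamental form \(A\) is of order \(t^{1/(m-2)}\).  In \cite{LT}, Lee and Tsai studied concave circle-invariant spheres in Gibbons--Hawking spaces, where the flow reduces to a weighted curve shortening flow by the work of Lotay and Oliveira \cite{LO1,LO2}.  They found that \(\log\max|A|\) is comparable to \(\sqrt t\), while the mean curvature \(H\) tends to zero.  They asked whether \(H\) stays bounded in other examples, and Stolarski and Su \cite{SS} confirmed this for the flows of \cite{STW} in a range of parameters.

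These works rely on an explicit model of the singularity.  At a finite singular time \(T\), the maximum principle gives the bound \(\max|A|\geq c(T-t)^{-1/2}\) for every flow.  At infinite time no scaling suggests a rate, and it is not clear that the curvature cannot diverge arbitrarily slowly.  We prove that there is a slowest rate, and that the examples above realize it.  In this introduction, a \emph{flow} is a mean curvature flow of closed, connected, oriented, immersed Lagrangians \(L_t\) which stays in a compact subset of a Calabi--Yau manifold of complex dimension \(m\geq2\).

\begin{thm} \label{thm:intro1}
    Suppose that a flow exists for all time.  Then either it converges smoothly to a special Lagrangian immersion, or for all large \(t\),
    \[ \max|A(\,\cdot\,,t)| \geq \begin{cases} \exp(c\sqrt t) & \text{if } m=2 ~,\\ c\,t^{\frac1{m-2}} & \text{if } m\geq3 ~. \end{cases} \]
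    In both alternatives, for large \(t\) the oscillation of the Lagrangian angle is at most \(\exp(-c\sqrt t)\) if \(m=2\), and at most \(C\,t^{-\frac m{m-2}}\) if \(m\geq3\).  The constants \(c,C>0\) depend only on the ambient manifold, the compact set, and a bound for the initial volume.  None of these rates can be improved.
\end{thm}

See Theorem~\ref{thm:main} for the full statement.  The Lagrangians are not assumed to be graded, almost calibrated, rational or embedded.  Their limit is a special Lagrangian integral cycle \(S\), which may have multiplicities and non-isolated singularities.

The rate also detects whether \(S\) splits.  Call \(S\) \emph{reducible} if it is a sum \(S_1+\cdots+S_k\) of \(k\geq2\) nonzero special Lagrangian cycles of the same phase.  If \(v_1,\ldots,v_k\) are their volumes, let
\begin{align} \label{eqn:nu}
    \nu(v_1,\ldots,v_k) = \min\Bigl\{ \sum_{i=1}^{k-1}(y_{i}-y_{i+1})^2 ~:~ \sum_{i=1}^k v_iy_i = 0 ~,~ \sum_{i=1}^k v_iy_i^2 = 1 \Bigr\} ~.
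\end{align}
This is the first nonzero eigenvalue of a path graph with vertex weights \(v_i\).  Let \(\nu(S)>0\) be its minimum over all ordered decompositions of \(S\).

\begin{thm} \label{thm:intro2}
    Suppose that a flow exists for all time and does not converge smoothly.
    \begin{enumerate}
        \item If \(S\) is irreducible, then \(\max|A(\,\cdot\,,t)|\geq e^{ct}\) for some \(c>0\) and all large \(t\).
        \item If \(m=2\) and \(S\) is reducible, then
        \begin{align} \label{eqn:sharp}
            \liminf_{t\to\infty}\frac{\log\max|A(\,\cdot\,,t)|}{\sqrt t} \geq \sqrt{\pi\,\nu(S)} ~.
        \end{align}
        For any prescribed areas of the components of \(S\), equality holds for one of the flows of Lee and Tsai.
    \end{enumerate}
\end{thm}

Thus subexponential blow-up occurs only when the limit splits into pieces of equal phase, as the semi-stable picture suggests.  The vanishing of the mean curvature in \cite{LT} is also a general feature of slow singularities.

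\begin{thm} \label{thm:intro3}
    Suppose that a flow exists for all time and does not converge smoothly.
    \begin{enumerate}
        \item Assume that \(m\geq3\) and \(\max|A| = o(t^{\frac m{m-2}})\), or that \(m=2\), \(S\) is reducible and \(\limsup_{t\to\infty} t^{-\frac12}\log\max|A| < 2\sqrt{\pi\nu(S)}\).  Then \(H\to0\) uniformly.
        \item Assume that \(m\geq3\) and \(\max|A| = O(t^{\frac1{m-2}})\).  Then \(S\) is reducible, \(\max|H| = O(t^{-\frac{m-1}{m-2}})\), the immersions converge uniformly, and the curvature blows up at only finitely many points.
    \end{enumerate}
\end{thm}

Part (2) applies to the flows of \cite{STW}.  We do not know whether \(H\to0\) at faster singularities, and our method does not apply to the hypersurface flows of Chen and Sun \cite{CS}.

The proofs rest on a symmetrization.  Integrating the holomorphic volume form over subsets of \(L_t\) gives points of \(\BC\), and we consider their convex hull \(P_t\).  We show that \(\pl P_t\) moves inward with speed at least \(\kappa/\phi\), where \(\kappa\) is its curvature and \(\phi\) is a weight with poles at the periods.  For \(m=2\), the weight has the same poles as a Gibbons--Hawking potential.  In this sense, the flow of Lotay and Oliveira is a barrier for flows with no symmetry.  As a consequence, the \(\phi\)-area of \(P_t\) bounds the Hofer length of the rest of the flow.  On the other hand, a flow whose remaining length is small compared with \(\max|A|^{-2}\) converges smoothly.

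Several ingredients have precedents.  The combination of the coarea formula with an isoperimetric inequality is that of Schwarz symmetrization \cite{Talenti}, and comparisons of a general flow with a symmetric one appear in \cite{AB}.  The weighted area is modeled on the area formula for curve shortening flow \cite{GH} and on its weighted form in \cite{LO2}.  Neves \cite{Neves07} used monotone integrals of functions of the Lagrangian angle, and derived an isoperimetric inequality from the calibration.  Our convergence criterion is a variant of the arguments of Li \cite{Li} and Collins--Jacob--Lin \cite{CJL}.  Their results require a lower bound on the first eigenvalue of \(L_t\), which degenerates in the examples above.

Section~\ref{sec:periods} fixes the setting and proves the isoperimetric inequality.  Section~\ref{sec:LMCF} gives the convergence criterion.  Section~\ref{sec:region} introduces \(P_t\) and estimates its weighted area.  Section~\ref{sec:asymptotic} relates the decay of the Lagrangian angle to the limit \(S\).  Section~\ref{sec:main} proves the three theorems and compares them with the known examples.

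{\it Conventions}.  The letters \(c\) and \(C\) denote positive constants that may change from line to line.  For a subset or a hypersurface of \(L_t\), we write \(|\cdot|\) for its volume in the appropriate dimension.  A \emph{cycle} is a compactly supported integral current without boundary, and \(\mass\) denotes mass.

\section{Periods and the Isoperimetric Inequality} \label{sec:periods}

\subsection{The Calabi--Yau Structure}

Let \((X,g,J)\) be a K\"ahler manifold of complex dimension \(m\geq2\), not necessarily complete, with a parallel holomorphic volume form \(\Omega\).  As in \cite{HL}, normalize it so that \(|\Omega(\xi)|\leq1\) for every unit simple \(m\)-vector \(\xi\), with equality exactly when \(\xi\) is Lagrangian.  Fix a compact set \(X_0\subset X\) and a number \(V>0\).  A constant is called \emph{universal} if it depends only on \(X\), \(X_0\) and \(V\).

For a Lagrangian immersion \(F:L\to X\) of a closed oriented manifold, the Lagrangian angle \(\theta:L\to\BR/2\pi\BZ\) is defined by \(F^*\Omega = e^{i\theta}\dv\), and \(H = J\nabla\theta\).  For \(U\subset L\), write
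\[ Z(U) = \int_U e^{i\theta}\dv ~. \]
An \(m\)-cycle \(S\) is \emph{special Lagrangian} (of phase zero) if \(\int_S\re\Omega = \mass(S)\).  In that case \(\int_S\Omega = \mass(S)\).

\subsection{The Periods}

Choose a compact smooth domain \(X_1\subset X\) whose interior contains \(X_0\), and let
\[ \Pi = \Bigl\{ \int_S\Omega ~:~ S \text{ is an \(m\)-cycle in } X_1 \text{ with } \mass(S)\leq V+1 \Bigr\} \subset\BC ~. \]
This set contains \(0\), and it is \emph{finite}.  Indeed, pairing with a basis of closed forms shows that the classes of these cycles lie in a bounded subset of \(H_m(X_1;\BR)\).  They also lie in the lattice of integral classes.

\begin{lem} \label{lem:isoperimetric}
    There is a universal \(\gamma>0\) with the following property.  Let \(F:L\to X_0\) be a Lagrangian immersion as above with \(|L|\leq V\), and let \(U\subset L\) be a domain with smooth boundary.  Then
    \begin{align} \label{eqn:isoperimetric}
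        \dist\bigl(Z(U),\Pi\bigr) \leq \gamma\,|\pl U|^{\frac m{m-1}} ~.
    \end{align}
    If \(m=2\), then for every \(\eta\in(0,1)\) there is a \(\beta>0\), depending only on \(\eta\) and the universal data, such that
    \begin{align} \label{eqn:isoperimetric-sharp}
        (4\pi-\eta)\dist\bigl(Z(U),\Pi\bigr) \leq |\pl U|^2 \quad\text{whenever } |\pl U|\leq\beta ~.
    \end{align}
\end{lem}

\begin{proof}
By the Federer--Fleming isoperimetric inequality \cite[4.4.2]{Federer}, an \((m-1)\)-cycle \(R\) in \(X_0\) of sufficiently small mass bounds an integral current \(Q\) in \(X_1\) with \(\mass(Q)\leq\gamma\,\mass(R)^{m/(m-1)}\leq1\).  Apply this to \(R = F_\#[\pl U]\) when \(|\pl U|\) is small.  Then \(F_\#[U]-Q\) is a cycle of mass at most \(V+1\), so that \(Z(U)-\int_Q\Omega\in\Pi\).  Since \(|\int_Q\Omega|\leq\mass(Q)\), this gives \eqref{eqn:isoperimetric}.  When \(|\pl U|\) is not small, \eqref{eqn:isoperimetric} follows from \(|Z(U)|\leq V\) after enlarging \(\gamma\).

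If \(m=2\) and \(|\pl U|\) is small, each boundary curve lies in a normal coordinate ball where \(g\) is as close to the Euclidean metric as we wish.  A smooth closed curve of length \(l\) in Euclidean space bounds a disc of area at most \(l^2/4\pi\), namely the harmonic extension of its constant speed parametrization.  Taking \(Q\) to be the sum of these discs proves \eqref{eqn:isoperimetric-sharp}.
\end{proof}

\section{Lagrangian Mean Curvature Flow} \label{sec:LMCF}

\subsection{The Evolution Equations and Interior Estimates}

The following is in force for the rest of the paper.

\begin{assumption} \label{asmp:flow}
    \(L\) is a closed, connected, oriented \(m\)-manifold, and \(F:L\times[0,T)\to X\) is a maximal smooth solution of \(\pl_tF = H\) by Lagrangian immersions, where \(T\in(0,\infty]\).  Its image lies in \(X_0\), and \(|L_0|\leq V\).  Here \(L_t\) denotes \(L\) with the metric induced by \(F_t = F(\,\cdot\,,t)\).
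\end{assumption}

We say that the flow \emph{converges smoothly} if \(T=\infty\) and \(F_t\) converges in \(C^\infty\) to a special Lagrangian immersion of some phase.  Along the flow (see \cite{TY02,Smoczyk}),
\begin{align} \label{eqn:evolution}
    \pl_t\theta = \Delta\theta \quad\text{and}\quad \pl_t\dv = -|\nabla\theta|^2\dv ~.
\end{align}
The image of \(\theta(\,\cdot\,,t)\) is an arc or the whole circle.  Denote its length by \(\Theta(t)\in[0,2\pi]\).  If \(\Theta(t)<2\pi\), then \(\theta\) has a real lift, whose oscillation is \(\Theta(t)\).  By the maximum principle, \(\Theta\) is non-increasing.  Let
\[ K(t) = \max|A(\,\cdot\,,t)| \quad\text{and}\quad \ell(t) = \int_t^T\Theta(t')\,\dd t' ~. \]
Once \(\Theta<2\pi\), the flow is an exact Lagrangian deformation generated by \(\theta\), and \(\ell(t)\) is the Hofer length of its remaining part.

\begin{lem} \label{lem:interior}
    There are universal constants \(\tau\in(0,\frac12]\) and \(C_k\) such that the following hold for every \(r\in(0,1]\).
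    \begin{enumerate}
        \item If \(K(t_0)\leq1/r\), then \(T>t_0+2\tau r^2\), and \(K\leq2/r\) on \([t_0,t_0+2\tau r^2]\).
        \item If \(K\leq4/r\) on \([t-2\tau r^2,t]\), then \(r^k|\nabla^k\theta|\leq C_k\,\Theta(t-\tau r^2)\) at time \(t\), for every \(k\geq1\).
    \end{enumerate}
\end{lem}

\begin{proof}
Rescale parabolically so that \(r=1\).  Since \(r\leq1\), the ambient curvature and its derivatives remain universally bounded on \(X_0\).  Part (1) follows from \((\pl_t-\Delta)|A|^2\leq C(1+|A|^4)\) and the fact that the flow extends while \(|A|\) is bounded.

In part (2), the standard derivative estimates bound every \(\nabla^jA\) on \([t-\tau,t]\); see \cite{Smoczyk} for these facts.  This settles the case \(\Theta(t-\tau)=2\pi\).  Otherwise, subtracting a constant from a lift of \(\theta\) gives a solution \(u\) of the heat equation on \([t-\tau,t]\) with \(|u|\leq\Theta(t-\tau)\).  Commuting derivatives,
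\[ (\pl_t-\Delta)|\nabla^ju|^2 \leq -2|\nabla^{j+1}u|^2 + C\sum_{i=1}^j|\nabla^iu|^2 \quad\text{for } 0\leq j\leq k ~. \]
For suitable universal \(b_0\gg b_1\gg\cdots\gg b_k>0\), the function \(\sum_{j=0}^k b_j(t'-t+\tau)^j|\nabla^ju(\,\cdot\,,t')|^2\) is therefore a subsolution for \(t'\in[t-\tau,t]\).  The maximum principle finishes the proof.
\end{proof}

Taking \(k=1\) in part (2), one finds that for \(1\leq t<T\),
\begin{align} \label{eqn:H-bound}
    \max|H(\,\cdot\,,t)| \leq C\,\Theta(t-1)\Bigl(1+\max_{[t-1,t]}K\Bigr) ~.
\end{align}

\subsection{A Convergence Criterion}

\begin{prop} \label{prop:criterion}
    There is a universal \(\vep_0>0\) with the following property.  If
    \[ K(t_0)\leq\frac1r \quad\text{and}\quad \ell(t_0)\leq\vep_0r^2 \]
    for some \(t_0\in[0,T)\) and \(r\in(0,1]\), then the flow converges smoothly.
\end{prop}

\begin{proof}
Rescale so that \(r=1\); the hypothesis becomes \(\ell(t_0)\leq\vep_0\).  Let \(T'\leq T\) be maximal such that \(K\leq4\) on \([t_0,T')\).  By Lemma~\ref{lem:interior}, \(T'>t_0+2\tau\) and \(K(t_0+2\tau)\leq2\).  Since \(|\nabla^kH| = |\nabla^{k+1}\theta|\), the same lemma gives
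\begin{align} \label{eqn:integrable}
    \int_{t_0+2\tau}^{T'}\max|\nabla^kH|\,\dd t \leq C_{k+1}\,\ell(t_0) \leq C_{k+1}\,\vep_0 \quad\text{for every } k\geq0 ~.
\end{align}
The variation of the second fundamental form has the form \(\pl_tA = \nabla^2H + A*A*H + \mathrm{Rm}*H\).  Thus \(|\pl_t|A|^2|\leq C(|\nabla^2H|+|H|)\) before time \(T'\), and \(K^2\leq4+C\vep_0\) on \([t_0,T')\).  Choose \(\vep_0\) so that \(C\vep_0\leq5\).  Then \(K\leq3\) on \([t_0,T')\), which forces \(T'=T=\infty\).

All derivatives of \(A\) are now bounded.  By \eqref{eqn:integrable}, the induced metrics stay uniformly equivalent, and \(F_t\) converges in \(C^\infty\) to a Lagrangian immersion.  Its angle is constant, since \(\Theta\) is integrable.
\end{proof}

\begin{cor} \label{cor:K-and-length}
    If the flow does not converge smoothly, then \(K(t)^2\,\ell(t)\geq\vep_0\) at every time at which \(\ell(t)\leq\vep_0\).
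\end{cor}

\begin{proof}
Otherwise Proposition~\ref{prop:criterion} applies with \(r = \min\{1,K(t)^{-1}\}\).
\end{proof}

\section{The Phase Region} \label{sec:region}

The aim of this section is to bound \(\ell(t)\) from above without using any information about the curvature.  Define an increasing function of \(\delta\geq0\) by \(\psi(0)=0\) and
\[ \psi(\delta) = \begin{cases} \delta\log(e+\delta^{-1}) & \text{if } m=2 ~,\\ \delta^{\frac2m} & \text{if } m\geq3 ~. \end{cases} \]

\begin{thm} \label{thm:length}
    There is a universal \(C\) such that for all \(t\in[0,T)\) and \(s\in\BR/2\pi\BZ\),
    \begin{align} \label{eqn:length}
        \ell(t) \leq C\,\psi\Bigl(\int_{L_t}|\sin(\theta-s)|\dv\Bigr) ~.
    \end{align}
    In particular, \(\ell(t)\leq C\,\psi(\Theta(t))\) for a possibly larger universal \(C\).
\end{thm}

\subsection{The Support Function}

For \(s\in\BR/2\pi\BZ\), let
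\[ U(s,t) = \{\sin(\theta(\,\cdot\,,t)-s)>0\}\subset L_t ~,\qquad \Gamma(s,t) = \{\sin(\theta(\,\cdot\,,t)-s)=0\}\subset L_t ~, \]
and
\[ z(s,t) = Z\bigl(U(s,t)\bigr) ~,\qquad h(s,t) = \im\bigl(e^{-is}z(s,t)\bigr) = \int_{L_t}\bigl(\sin(\theta-s)\bigr)_+\dv ~. \]

\begin{defn}
    The \emph{phase region} of \(L_t\) is the compact convex set
    \[ P_t = \bigl\{ \zeta\in\BC ~:~ \im(e^{-is}\zeta)\leq h(s,t) \text{ for all } s \bigr\} ~. \]
\end{defn}

For every measurable \(U\subset L_t\) one has \(\im(e^{-is}Z(U))\leq h(s,t)\), with equality for \(U=U(s,t)\).  Hence \(P_t\) contains all the points \(Z(U)\), and \(h\) is its support function.  Since \(h\leq V\), it lies in the disc of radius \(V\).  Since \(h(s+\pi,t) = h(s,t)-\im(e^{-is}Z(L))\), it is invariant under \(\zeta\mapsto Z(L)-\zeta\).

\begin{lem} \label{lem:nested}
    The function \(h(s,t)\) is non-increasing in \(t\).  Hence \(P_{t'}\subset P_t\) for \(t'\geq t\).
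\end{lem}

\begin{proof}
For a smooth function \(f\) on the circle, \eqref{eqn:evolution} and integration by parts give
\[ \frac{\dd}{\dd t}\int_{L_t}f(\theta)\dv = -\int_{L_t}(f''+f)(\theta)\,|\nabla\theta|^2\dv ~. \]
For \(f = (\sin(\,\cdot\,-s))_+\), the distribution \(f''+f\) is the sum of the Dirac masses at \(s\) and \(s+\pi\).  The mollifications of \(f\) thus satisfy \(f''+f\geq0\), and they converge uniformly to \(f\).
\end{proof}

Let \(\CR\) be the set of \((s,t)\) with \(0<t<T\) such that \(\Gamma(s,t)\) is nonempty and \(\nabla\theta\) does not vanish on it.  This set is open.  On \(\CR\), the domain \(U(s,t)\) has smooth boundary \(\Gamma(s,t)\) and depends smoothly on \((s,t)\).  By Sard's theorem, the slice of \(\CR\) at time \(t\) has measure at least \(\Theta(t)\).

\begin{lem} \label{lem:jacobian}
    The map \(z:\CR\to\BC\) is smooth and injective, and its Jacobian is at least \(|\Gamma(s,t)|^2\) in absolute value.
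\end{lem}

\begin{proof}
As \(s\) increases, \(U(s,t)\) loses the points where \(\theta=s\), and gains those where \(\theta=s+\pi\).  By the coarea formula,
\[ \pl_sz = -\rho\,e^{is} ~,\quad\text{where}\quad \rho = \int_{\Gamma(s,t)}\frac1{|\nabla\theta|} ~. \]
Since \(\sin(\theta-s)\) vanishes on \(\Gamma(s,t)\), the motion of the boundary does not contribute to \(\pl_th\).  By \eqref{eqn:evolution},
\begin{align*}
    \pl_th &= \int_{U(s,t)}\bigl[\cos(\theta-s)\Delta\theta-\sin(\theta-s)|\nabla\theta|^2\bigr]\dv \\
    &= \int_{U(s,t)}\Delta\sin(\theta-s)\dv = -\int_{\Gamma(s,t)}|\nabla\theta| < 0 ~.
\end{align*}
Because \(\im(e^{-is}\pl_tz) = \pl_th\), the Jacobian has absolute value \(\rho\,|\pl_th|\).  This is at least \(|\Gamma(s,t)|^2\) by the Cauchy--Schwarz inequality.

For injectivity, take distinct points \((s,t),(s',t')\in\CR\) with \(t\leq t'\).  If \(t<t'\), then Lemma~\ref{lem:nested} and \(\pl_th(s,t)<0\) give
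\[ \im\bigl(e^{-is}z(s',t')\bigr) \leq h(s,t') < h(s,t) = \im\bigl(e^{-is}z(s,t)\bigr) ~. \]
If \(t=t'\), then \(\im\bigl(e^{-is}(z(s,t)-z(s',t))\bigr)\) is the integral of \(|\sin(\theta-s)|\) over the symmetric difference of \(U(s,t)\) and \(U(s',t)\).  Near a point of \(\Gamma(s,t)\), the function \(\sin(\theta-s)\) takes both signs, while \(\sin(\theta-s')\) either equals \(-\sin(\theta-s)\) or has a fixed sign.  The integral is therefore positive.
\end{proof}

\subsection{The Weighted Area}

\begin{prop} \label{prop:area}
    Let \(t_0\in[0,T)\), and let \(\phi:\BC\to(0,\infty]\) be a Borel function such that
    \begin{align} \label{eqn:admissible}
        \phi\bigl(z(s,t)\bigr)\,|\Gamma(s,t)|^2 \geq 1 \quad\text{for all } (s,t)\in\CR \text{ with } t>t_0 ~.
    \end{align}
    Then \(\ell(t_0)\leq\int_{P_{t_0}}\phi\), where the integral is taken with respect to Lebesgue measure.
\end{prop}

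\begin{proof}
By Lemmas~\ref{lem:nested} and \ref{lem:jacobian}, \(z\) maps \(\CR\cap\{t>t_0\}\) diffeomorphically onto a subset of \(P_{t_0}\).  Changing variables,
\[ \int_{P_{t_0}}\phi \geq \iint_{\CR\cap\{t>t_0\}}\phi(z)\,|\Gamma|^2\,\dd s\,\dd t \geq \int_{t_0}^T\Theta(t)\,\dd t ~. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
By Lemma~\ref{lem:isoperimetric}, condition \eqref{eqn:admissible} holds at all times for
\begin{align} \label{eqn:weight}
    \phi(\zeta) = \sum_{p\in\Pi}\Bigl(\frac{\gamma}{|\zeta-p|}\Bigr)^{2-\frac2m} ~.
\end{align}
Let \(\delta = \int_{L_t}|\sin(\theta-s)|\dv\).  Both \(h(s,t)\) and \(h(s+\pi,t)\) are at most \(\delta\), so \(e^{-is}P_t\) lies in the rectangle \([-V,V]\times[-\delta,\delta]\).  For any \(x_0\in\BR\) and \(y\neq0\),
\[ \int_{-V}^V\frac{\dd x}{\bigl((x-x_0)^2+y^2\bigr)^{1-\frac1m}} \leq \begin{cases} C\log(e+|y|^{-1}) & \text{if } m=2 ~,\\ C|y|^{\frac2m-1} & \text{if } m\geq3 ~. \end{cases} \]
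The integral of the right-hand side over any interval of length \(2\delta\) is at most \(C\psi(\delta)\).  Since \(\Pi\) is finite, Proposition~\ref{prop:area} gives \eqref{eqn:length}.  If \(s\) is a value of \(\theta(\,\cdot\,,t)\), then \(\delta\leq V\Theta(t)\), and the last assertion follows.
\end{proof}

\begin{rmk} \label{rmk:barrier}
    At the point \(z(s,t)\), the curve \(\pl P_t\) has curvature \(\kappa = 1/\rho\) and inward speed \(|\pl_th|\).  Lemma~\ref{lem:jacobian} therefore says that the speed is at least \(\kappa/\phi\).

    Consider a concave circle-invariant flow in a Gibbons--Hawking space with potential \(\phi_{\mathrm{GH}}\).  The upper boundary of \(P_t\) is then its quotient curve, translated and dilated by \(2\pi\).  Along this boundary the Cauchy--Schwarz inequality above is an equality, and \(|\Gamma|^2 = 4\pi^2/\phi_{\mathrm{GH}}\).  One recovers the reduced flow of \cite{LO1}.  Near a pole of \(\phi_{\mathrm{GH}}\), the inequality \eqref{eqn:isoperimetric-sharp} with \(\eta=0\) is an equality to leading order.
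\end{rmk}

\subsection{Decay of the Lagrangian Angle}

\begin{cor} \label{cor:decay}
    There are universal \(c,C>0\) such that for \(1\leq t<T\),
    \begin{align*}
        &\ell(t)+\Theta(t) \leq C e^{-c\sqrt t} &&\text{if } m=2 ~,\\
        &\ell(t)+t\,\Theta(t) \leq C\,t^{-\frac2{m-2}} &&\text{if } m\geq3 ~.
    \end{align*}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:length}, \(\ell\) is bounded by a universal constant \(C_0\).  It is Lipschitz, and \(\ell' = -\Theta\) almost everywhere.  It suffices to work on the interval where \(\ell>0\).

If \(m\geq3\), then \(-\ell'\geq c\,\ell^{m/2}\).  Thus \((\ell^{1-m/2})'\geq c\), and \(\ell(t)\leq Ct^{-2/(m-2)}\) for all \(t>0\).  Since \(\Theta\) is non-increasing, \(t\,\Theta(t)\leq2\ell(t/2)\).

If \(m=2\), let \(y = \log(eC_0/\ell)\geq1\).  From \(\ell\leq C\psi(\Theta)\leq C\sqrt\Theta\), one gets \(\log(e+\Theta^{-1})\leq Cy\).  Hence \(\ell\leq C\Theta y\), that is, \(yy'\geq c\).  It follows that \(y\geq c\sqrt t\).  Finally, \(\Theta(t)\leq\ell(t-1)\).
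\end{proof}

\section{Asymptotic Analysis of the Lagrangian Angle} \label{sec:asymptotic}

In this section \(T=\infty\).  Since \(\Theta\to0\), the number \(Z(L)\), which does not depend on \(t\), is nonzero.  Multiply \(\Omega\) by a unit constant so that \(Z := Z(L)>0\).  For large \(t\), the angle has a real lift with \(|\theta|\leq\Theta\) and \(\int_{L_t}\sin\theta\dv=0\).  Let
\[ \sigma(t)^2 = 2\bigl(|L_t|-Z\bigr) = 2\int_{L_t}(1-\cos\theta)\dv \quad\text{and}\quad D(t) = \int_{L_t}|H|^2\dv ~. \]
Then, with \(\sigma\geq0\),
\begin{align} \label{eqn:sigma}
    (\sigma^2)' = -2D \quad\text{and}\quad 2\int_t^\infty D = \sigma(t)^2\leq V\Theta(t)^2 ~.
\end{align}

\subsection{The Limit Cycle}

\begin{lem} \label{lem:limit}
    As \(t\to\infty\), the currents \((F_t)_\#[L]\) converge to a special Lagrangian cycle \(S\) of mass \(Z\).

    If \(t_j\to\infty\) and \(U_j\subset L_{t_j}\) are smooth domains with \(|\pl U_j|\to0\), then along a subsequence \((F_{t_j})_\#[U_j]\) converges to a special Lagrangian cycle \(S'\), possibly zero.  Along it, \(\mass(S') = \lim|U_j| = \lim Z(U_j)\).
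\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{eqn:sigma} and Corollary~\ref{cor:decay},
\[ \int_t^{2t}\int_{L_{t'}}|H|\dv\,\dd t' \leq C\,t^{\frac12}\Theta(t) \leq C\,t^{-\frac12} ~. \]
Summing over dyadic intervals, the flow sweeps out a finite \((m+1)\)-dimensional volume.  The currents are therefore Cauchy in the flat norm.

For the domains \(U_j\), the compactness theorem \cite[4.2.17]{Federer} gives a subsequential limit \(S'\), which has no boundary.  Since \(\theta\to0\) uniformly,
\[ \mass(S') \leq \lim|U_j| = \lim Z(U_j) = \int_{S'}\re\Omega \leq \mass(S') ~. \]
The case \(U_j=L\) shows that \(S\) is special Lagrangian of mass \(Z\).
\end{proof}

If \(S\) is a sum of nonzero special Lagrangian cycles, then their masses add up to \(Z\), their supports lie in that of \(S\), and so their masses belong to \(\Pi\).  Only finitely many vectors of masses can occur.  Thus \(\nu(S)\) is well defined and positive when \(S\) is reducible.

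\subsection{Irreducible Limits}

\begin{prop} \label{prop:irreducible}
    If \(S\) is irreducible, then \(\ell(t)\leq Ce^{-ct}\) for some \(c,C>0\) depending on the flow.
\end{prop}

\begin{proof}
We claim that there are \(t_1\) and \(\gamma_1\) such that
\[ \dist\bigl(z(s,t),\{0,Z\}\bigr)\leq\gamma_1|\Gamma(s,t)|^{\frac m{m-1}} \quad\text{for } (s,t)\in\CR \text{ with } t>t_1 ~. \]
If not, there are \((s_j,t_j)\in\CR\) with \(t_j\to\infty\) which violate this inequality with \(\gamma_1=j\).  Then \(|\Gamma(s_j,t_j)|\to0\).  Apply Lemma~\ref{lem:limit} to \(U(s_j,t_j)\) and its complement.  By irreducibility, \(z(s_j,t_j)\) tends to \(0\) or \(Z\) along a subsequence.  For large \(j\), its distance to \(\{0,Z\}\) equals its distance to \(\Pi\).  This contradicts \eqref{eqn:isoperimetric}.

Hence \eqref{eqn:admissible} holds after time \(t_1\) for \(\phi = C\bigl(|\zeta|^{\frac2m-2}+|\zeta-Z|^{\frac2m-2}\bigr)\).  For large \(t\), both \(h(\Theta(t),t)\) and \(h(\pi-\Theta(t),t)\) vanish, so \(P_t\) lies in the sector \(\{|\arg\zeta|\leq\Theta(t),\,|\zeta|\leq V\}\).  Using the symmetry \(\zeta\mapsto Z-\zeta\), Proposition~\ref{prop:area} gives
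\[ \ell(t) \leq C\,\Theta(t)\int_0^V r^{\frac2m-1}\,\dd r \leq -C\,\ell'(t) ~, \]
and the proposition follows.
\end{proof}

\subsection{The Sharp Constant for Surfaces}

\begin{prop} \label{prop:poincare}
    Suppose that \(m=2\), that \(S\) is reducible, and that \(\sigma(t)>0\) for all large \(t\).  Then
    \[ \liminf_{t\to\infty}\frac{D(t)\log\sigma(t)^{-1}}{\sigma(t)^2} \geq 2\pi\,\nu(S) ~. \]
\end{prop}

\begin{proof}
Let \(t_j\to\infty\) be a sequence along which the quotient has a finite limit \(\Lambda\).  Write \(\sigma_j=\sigma(t_j)\) and \(w_j=\theta(\,\cdot\,,t_j)/\sigma_j\), and integrate over \(L_{t_j}\).  Since \(\theta\to0\) uniformly and \(\int\sin\theta=0\),
\begin{align} \label{eqn:normalized}
    \int w_j^2\to1 ~,\qquad \int w_j\to0 ~,\qquad \log\sigma_j^{-1}\cdot\int|\nabla w_j|^2\to\Lambda ~.
\end{align}
In particular, \(\int|\nabla w_j|\to0\).  We pass to subsequences without further mention.

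{\textit{Step 1: the limiting distribution}}.
The push-forwards of the area measures by \(w_j\) have bounded second moments, and so converge weakly to a measure \(\mathfrak m\) on \(\BR\) of mass \(Z\).  By the coarea formula, \(\int_\BR|\{w_j=s\}|\,\dd s\to0\).  Thus almost every \(s\in\BR\) is \emph{good}: it is a regular value of each \(w_j\), it is not an atom of \(\mathfrak m\), and \(|\{w_j=s\}|\to0\).

For good \(s\), one has \(Z(\{w_j>s\})\to\mathfrak m((s,\infty))\), and the limit lies in \(\Pi\) by \eqref{eqn:isoperimetric}.  Since \(\Pi\) is finite, \(\mathfrak m\) consists of finitely many atoms, at points \(y_1>\cdots>y_k\) and with masses \(v_1,\ldots,v_k>0\).  Cut \(L_{t_j}\) along one good level between each pair of consecutive atoms, and apply Lemma~\ref{lem:limit} to the pieces.  This gives a decomposition \(S = S_1+\cdots+S_k\) into special Lagrangian cycles with \(\mass(S_i)=v_i\).

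{\textit{Step 2: convergence of the moments}}.
Fix \(y_*>\max_i|y_i|\), so that \(|\{w_j>y_*\}|\to0\).  For large \(j\) and every regular value \(s\geq y_*\), the period nearest to \(Z(\{w_j>s\})\) is \(0\), and \(|Z(\{w_j>s\})|\geq\frac12|\{w_j>s\}|\).  By Minkowski's inequality and \eqref{eqn:isoperimetric},
\[ \|(w_j-y_*)_+\|_{L^2} \leq \int_{y_*}^\infty|\{w_j>s\}|^{\frac12}\,\dd s \leq C\int_{y_*}^\infty|\{w_j=s\}|\,\dd s \leq C\int|\nabla w_j| \to 0 ~. \]
The same holds for \(-w_j\).  Hence the first two moments converge, and \eqref{eqn:normalized} gives
\begin{align} \label{eqn:moments}
    \sum_{i=1}^k v_iy_i = 0 \quad\text{and}\quad \sum_{i=1}^k v_iy_i^2 = 1 ~.
\end{align}
In particular, \(k\geq2\).

{\textit{Step 3: the energy between consecutive atoms}}.
Fix \(i<k\), a compact interval \(I\subset(y_{i+1},y_i)\), and \(\eta\in(0,1)\).  Let \(a=\sum_{l\leq i}v_l\), which belongs to \(\Pi\).  Let \(b=\sum_{l\leq i}v_ly_l\), which is positive by \eqref{eqn:moments} and the ordering of the \(y_l\).  By Steps 1 and 2, uniformly for \(s\in I\),
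\[ \xi_j(s) := \re Z(\{w_j>s\})\to a \quad\text{and}\quad \sigma_j^{-1}\im Z(\{w_j>s\})\to b ~. \]
For large \(j\), the period nearest to \(Z(\{w_j>s\})\) is therefore \(a\).  For every regular value \(s\in I\), we obtain
\begin{align} \label{eqn:neck}
    |\{w_j=s\}|^2 \geq (4\pi-\eta)\sqrt{(\xi_j(s)-a)^2+(b\sigma_j/2)^2} ~.
\end{align}
This is \eqref{eqn:isoperimetric-sharp} when \(|\{w_j=s\}|\leq\beta\), and otherwise it holds because the right-hand side tends to zero.

Let \(E_j(s) = \int_{\{w_j=s\}}|\nabla w_j|\).  The function \(\xi_j\) is non-increasing.  At a regular value, the coarea formula and the Cauchy--Schwarz inequality give
\[ -\xi_j'(s) = \cos(\sigma_js)\int_{\{w_j=s\}}\frac1{|\nabla w_j|} \geq \cos(\sigma_js)\,\frac{|\{w_j=s\}|^2}{E_j(s)} ~. \]
Combining this with \eqref{eqn:neck}, and substituting \(\xi=\xi_j(s)-a\),
\[ \int_I\frac{\dd s}{E_j(s)} \leq \frac{1+o(1)}{4\pi-\eta}\int_{-1}^1\frac{\dd\xi}{\sqrt{\xi^2+(b\sigma_j/2)^2}} = \frac{2+o(1)}{4\pi-\eta}\log\sigma_j^{-1} ~. \]
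Since \(|I|^2\leq\int_IE_j\cdot\int_IE_j^{-1}\) and \(\int_IE_j = \int_{\{w_j\in I\}}|\nabla w_j|^2\),
\[ \liminf_{j\to\infty}\ \log\sigma_j^{-1}\cdot\int_{\{w_j\in I\}}|\nabla w_j|^2 \geq \Bigl(2\pi-\frac\eta2\Bigr)|I|^2 ~. \]
Sum over \(i\), let each \(I\) exhaust \((y_{i+1},y_i)\), and let \(\eta\to0\).  By \eqref{eqn:moments} and \eqref{eqn:nu},
\[ \Lambda \geq 2\pi\sum_{i=1}^{k-1}(y_i-y_{i+1})^2 \geq 2\pi\,\nu(S) ~. \qedhere \]
\end{proof}

\begin{cor} \label{cor:sharp-decay}
    In the situation of Proposition~\ref{prop:poincare},
    \[ \ell(t)+\Theta(t) \leq \exp\Bigl(-\bigl(2\sqrt{\pi\nu(S)}-o(1)\bigr)\sqrt t\Bigr) \quad\text{as } t\to\infty ~. \]
\end{cor}

\begin{proof}
Let \(y=\log\sigma^{-1}\).  By \eqref{eqn:sigma}, \(y'=D/\sigma^2\), and Proposition~\ref{prop:poincare} gives \(yy'\geq2\pi\nu(S)-o(1)\).  Thus \(y^2\geq(4\pi\nu(S)-o(1))\,t\).  Since \(\sin^2\theta\leq2(1-\cos\theta)\), one has \(\int_{L_t}|\sin\theta|\dv\leq V^{1/2}\sigma\).  The bound for \(\ell\) follows from \eqref{eqn:length}, and the bound for \(\Theta\) from \(\Theta(t)\leq\ell(t-1)\).
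\end{proof}

\section{Proof of the Main Results} \label{sec:main}

\subsection{The Lower Bounds}

The first theorem also applies to flows with \(T<\infty\).

\begin{thm} \label{thm:main}
    There are universal constants \(c,C,t_*>0\) such that every flow satisfying Assumption~\ref{asmp:flow} has the following properties for \(t_*\leq t<T\).
    \begin{enumerate}
        \item \(\Theta(t)\leq\exp(-c\sqrt t)\) if \(m=2\), and \(\Theta(t)\leq C\,t^{-\frac m{m-2}}\) if \(m\geq3\).
        \item Unless the flow converges smoothly, \(K(t)\geq\exp(c\sqrt t)\) if \(m=2\), and \(K(t)\geq c\,t^{\frac1{m-2}}\) if \(m\geq3\).
    \end{enumerate}
    If \(T=\infty\) and the flow does not converge smoothly, then the lower bounds of Theorem~\ref{thm:intro2} hold.
\end{thm}

\begin{proof}
Part (1) is Corollary~\ref{cor:decay}, after decreasing \(c\) and choosing \(t_*\) large.  By the same corollary, we may assume that \(\ell(t)\leq\vep_0\) for \(t\geq t_*\).  If the flow does not converge smoothly, Corollary~\ref{cor:K-and-length} gives
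\begin{align} \label{eqn:K-lower}
    K(t)\geq\vep_0^{\frac12}\,\ell(t)^{-\frac12} \quad\text{for } t_*\leq t<T ~.
\end{align}
Part (2) follows from \eqref{eqn:K-lower} and Corollary~\ref{cor:decay}, after adjusting \(c\) and \(t_*\) once more.

If also \(T=\infty\), then \(\sigma\) never vanishes, since otherwise the flow would be static from that time on.  The lower bounds of Theorem~\ref{thm:intro2} follow by inserting Proposition~\ref{prop:irreducible} and Corollary~\ref{cor:sharp-decay} into \eqref{eqn:K-lower}.
\end{proof}

Theorem~\ref{thm:length} and Proposition~\ref{prop:criterion} also combine into a criterion on the initial data, which involves no eigenvalue or non-collapsing hypothesis.

\begin{cor} \label{cor:pinching}
    Let \(X\) be compact.  There is a \(c=c(X,V)>0\) such that the flow converges smoothly whenever \(K(0)\leq1/r\) and \(\psi(\Theta(0))\leq c\,r^2\) for some \(r\in(0,1]\).
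\end{cor}

\subsection{Comparison with the Examples}

We now prove the sharpness assertions of Theorems~\ref{thm:intro1} and \ref{thm:intro2}.  For a flow which does not converge smoothly, \eqref{eqn:K-lower} and Theorem~\ref{thm:length} give
\begin{align} \label{eqn:Theta-lower}
    \psi(\Theta(t))\geq c\,K(t)^{-2} \quad\text{for } t_*\leq t<T ~.
\end{align}

Let \(m\geq3\).  The Main Theorem of \cite{STW} provides immortal flows in flat tori which converge to two special Lagrangian tori meeting at one point, and satisfy \(K(t)=O(t^{1/(m-2)})\).  By \eqref{eqn:Theta-lower}, they also satisfy \(\Theta(t)\geq c\,t^{-m/(m-2)}\).  Both exponents in Theorem~\ref{thm:main} are thus attained.

Let \(m=2\), and let \(X\) be an ALE or ALF Gibbons--Hawking space whose \(n\geq3\) centers lie on a line, at \(a_1<\cdots<a_n\).  Over the segments between them lies a chain \(S\) of special Lagrangian spheres, with areas \(v_i=2\pi(a_{i+1}-a_i)\).  By \cite[Theorem~6.2 and Corollary~6.4]{LT}, there are immortal flows converging to \(S\) with
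\[ \lim_{t\to\infty}\frac{\log K(t)}{\sqrt t} = \sqrt{\frac\mu2} ~. \]
(Their normalization \(a_n-a_1=2\) is removed by scaling.)  Here \(\mu\) is the smallest eigenvalue of the matrix \(2\pi B\diag(v_i^{-1})B^{\mathsf T}\), where \(B:\BR^{n-1}\to\BR^{n-2}\) is given by \((By)_i=y_i-y_{i+1}\).  This matrix has the same nonzero eigenvalues as \(2\pi\diag(v_i^{-1})B^{\mathsf T}B\).  Hence \(\mu=2\pi\,\nu(v_1,\ldots,v_{n-1})\).

By the constancy theorem, a decomposition of \(S\) is a partition of the set of spheres into groups.  Splitting a group into consecutive terms does not increase \eqref{eqn:nu}, because a test vector can be extended to be constant on the group.  So \(\nu(S)\) is the minimum of \(\nu(v_1,\ldots,v_{n-1})\) over all orderings of the spheres.  Given any list of areas, place the centers so that the spheres occur in a minimizing order.  Then \(\sqrt{\mu/2}=\sqrt{\pi\nu(S)}\), and equality holds in \eqref{eqn:sharp}.  By \eqref{eqn:Theta-lower}, the rate in Corollary~\ref{cor:sharp-decay} is attained as well.  Every order is minimizing when \(n=3\), or when the centers are equally spaced.

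\subsection{Singularities near the Slowest Rate}

We need one consequence of White's local regularity theorem.  Fix an isometric embedding of \(X_1\) into a Euclidean space.

\begin{lem} \label{lem:displacement}
    There is a universal \(\eta>0\) with the following property.  Let \(T=\infty\), \(r\in(0,\eta]\), and \(p\in W\subset L\).  Suppose that \(F_{t_0}\) maps \(W\) diffeomorphically onto a graph with gradient at most \(\eta\), over an \(m\)-disc of radius \(r\) centered at \(F_{t_0}(p)\).  If \(|F_t-F_{t_0}|\leq\eta r\) on \(W\) for all \(t\geq t_0\), then \(|A(p,t)|\leq(\eta r)^{-1}\) for all \(t\geq t_0+r^2\).
\end{lem}

\begin{proof}
Rescale so that \(r=1\).  In the Euclidean space, \(F|_W\) moves by mean curvature plus a forcing term of size \(O(\eta)\), and is proper in the ball of radius \(\frac12\) about \(F_{t_0}(p)\).  White's theorem \cite{White} provides an \(\vep_1>0\) such that the curvature is bounded in the interior of any region in which the Gaussian density ratios at small scales stay below \(1+\vep_1\).  By the localized monotonicity formula (see \cite[Chapters~4 and 5]{Ecker}), it suffices to check that
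\[ \int_W(4\pi\lambda^2)^{-\frac m2}\exp\Bigl(-\frac{|F_t-x|^2}{4\lambda^2}\Bigr)\dv_t \leq 1+\frac{\vep_1}2 \]
for all \(x\) and all \(t\geq t_0\), at a single small scale \(\lambda\) depending only on \(\vep_1\) and \(m\).  By \eqref{eqn:evolution}, \(\mathrm{dvol}_t\leq\mathrm{dvol}_{t_0}\).  Since \(|F_t-F_{t_0}|\leq\eta\), the integral exceeds the corresponding one for a flat disc by at most \(C(\lambda)\eta\).  The latter integral is at most \(1\), so it remains to choose \(\eta\) small.
\end{proof}

Call \(x\in X\) a \emph{singular point} if there are \(p_j\in L\) and \(t_j\to\infty\) with \(F(p_j,t_j)\to x\) and \(|A(p_j,t_j)|\to\infty\).

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
Part (1) follows from \eqref{eqn:H-bound}, together with Corollary~\ref{cor:decay} when \(m\geq3\) and Corollary~\ref{cor:sharp-decay} when \(m=2\).

For part (2), write \(\vep(t)=t^{-1/(m-2)}\), and suppose that \(K(t)\leq\Lambda/\vep(t)\) for large \(t\).  The constants below may depend on \(\Lambda\).

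{\textit{Step 1: uniform convergence}}.
The limit \(S\) is reducible by Theorem~\ref{thm:intro2}(1).  Since \(\Theta\leq C\vep^m\), \eqref{eqn:H-bound} gives \(|H|\leq C\vep^{m-1}\).  Integrating in time, each point of \(L\) travels a distance at most \(C\vep(t)\) after time \(t\).  In particular, \(F_t\) converges uniformly.

{\textit{Step 2: distributing the dissipation}}.
Suppose that \(x_1,\ldots,x_N\) are distinct singular points.  Choose \(R>0\) so that the balls \(B_{2R}(x_j)\) are disjoint, and take \(t_0\) so large that \(\vep(t_0)\) is much smaller than \(R\).  Let \(b_j(t)\) be the supremum of \(|H(\,\cdot\,,t)|\) over \(F_t^{-1}(B_R(x_j))\), or \(0\) if this set is empty.

Fix \(t_1\geq t_0\).  On \([t_1-1,2t_1]\) one has \(K\leq1/r\) with \(r=c\,\vep(t_1)\), and so \((\pl_t-\Delta)|H|^2\leq Cr^{-2}|H|^2\).  The flow has bounded geometry at scale \(r\), and the parabolic mean value inequality gives
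\[ b_j(t)^2 \leq Cr^{-m-2}\int_{t-r^2}^t\int_{F_{t'}^{-1}(B_{2R}(x_j))}|H|^2\dv\,\dd t' \quad\text{for } t\in[t_1,2t_1] ~. \]
Sum over \(j\), integrate in \(t\), and use \eqref{eqn:sigma} to obtain
\[ \int_{t_1}^{2t_1}\sum_{j=1}^Nb_j^2\,\dd t \leq Cr^{-m}\,\Theta(t_1-1)^2 \leq C\vep(t_1)^m ~. \]
Since \(t_1=\vep(t_1)^{2-m}\), the Cauchy--Schwarz inequality gives \(\sum_j\int_{t_1}^{2t_1}b_j\leq C\sqrt N\,\vep(t_1)\).  Summing over \(t_1=2^lt_0\) for \(l\geq0\), we find an index \(j\) with
\begin{align} \label{eqn:small-displacement}
    \int_{t_0}^\infty b_j\,\dd t \leq \frac{C\,\vep(t_0)}{\sqrt N} ~.
\end{align}

{\textit{Step 3: bounding the number of singular points}}.
Let \(\eta\) be given by Lemma~\ref{lem:displacement}.  Since \(K(t_0)\leq\Lambda/\vep(t_0)\), there is a \(\delta\in(0,1)\), independent of \(N\) and \(t_0\), such that every \(p\in L\) has a neighborhood \(W\) which is graphical as in that lemma, with \(r=\delta\vep(t_0)\).

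If \(F_{t_0}(p)\in B_{R/2}(x_j)\), then \(F_t(W)\subset B_R(x_j)\) for all \(t\geq t_0\) by Step 1.  If moreover \(CN^{-1/2}\leq\eta\delta\), then \eqref{eqn:small-displacement} and Lemma~\ref{lem:displacement} give \(|A(p,t)|\leq(\eta r)^{-1}\) for all \(t\geq t_0+r^2\).  Again by Step 1, this applies to every \(p\) whose image enters \(B_{R/4}(x_j)\) after time \(t_0\).  Hence \(x_j\) is not singular, which is a contradiction.  We conclude that \(N<(C/\eta\delta)^2\).
\end{proof}

\begin{rmk}
    Some restriction on the rate is needed for finiteness.  For \(m\geq4\), take the product of an \((m-1)\)-dimensional flow of \cite{STW} with a closed geodesic in a flat \(2\)-torus.  Its curvature is of order \(t^{1/(m-3)}\), and it has a circle of singular points.
\end{rmk}

\end{document}
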